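# A Chow theorem for LVMB manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the analytic subvarieties of every LVMB manifold, and more generally of every compact complex manifold with a maximal torus action. Each subvariety is the closure of an algebraic family of cosets of one subgroup, and an explicit tropical condition describes the families. We compute the algebraic reduction and the algebraic dimension of every subvariety. In particular, we obtain an exact formula for the algebraic dimension of an arbitrary LVMB manifold. No genericity, polytopality or vanishing hypothesis is needed.

## 1. Introduction

### 1.1. The manifolds

Let $\Gamma$ be a lattice and $T=\Gamma_{\mathbb C}/\Gamma$ the associated algebraic torus. Let $X$ be the toric variety of a nonsingular fan $\Sigma$ in $\Gamma_{\mathbb R}$. Let $\mathfrak h\subset\Gamma_{\mathbb C}$ be a complex subspace of dimension $m$ such that:

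- the map $\operatorname{Im}:\mathfrak h\to\Gamma_{\mathbb R}$ is injective, with image $F$;
- the projection $p:\Gamma_{\mathbb R}\to\Gamma_{\mathbb R}/F$ maps the support $|\Sigma|$ bijectively onto $\Gamma_{\mathbb R}/F$.

The image $H\cong\mathbb C^m$ of $\mathfrak h$ in $T$ acts freely and properly on $X$, with compact quotient $\pi:X\to N$. By Ishida's theorem [Is], these quotients are exactly the compact connected complex manifolds with a maximal torus action.

*LVMB manifolds* [Me, Bo] are the case where $X$ is a torus-invariant open subset of $\mathbb P^{n-1}$. Then $H$ acts with weights $\Lambda_1,\dots,\Lambda_n\in\mathbb C^m$. An index $j$ is *indispensable* if $z_j$ has no zero on $X$. The *complex moment-angle manifolds* are the LVMB manifolds having an indispensable index.

Put $V=\Gamma_{\mathbb C}/\mathfrak h$ and $G=T/H=V/\Gamma$. We write these groups additively. The space $\Gamma_{\mathbb R}$ embeds in $V$, and in $V$ we have
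$$V=\Gamma_{\mathbb R}+i\Gamma_{\mathbb R},\qquad F=\Gamma_{\mathbb R}\cap i\Gamma_{\mathbb R}.$$
The orbits of $F$ form the *canonical foliation* of $N$.

The following facts descend from $X$. The group $G$ is the open orbit of $N$, and $D=N\setminus G$ is a simple normal crossing (snc) divisor. Invariant forms give a trivialization $\Omega^1_N(\log D)=V^*\otimes\mathcal O_N$. Each of the finitely many orbit closures is a manifold of the same kind, defined by a quotient fan and the image of $\mathfrak h$.

A *subvariety* is an irreducible closed analytic subset $Z$. We write $\mathcal M(Z)$ for its field of meromorphic functions and $a(Z)$ for the transcendence degree. Passing to an orbit closure, it suffices to treat subvarieties that meet $G$.

### 1.2. Previous results

For an LVMB manifold, let
$$a(\Lambda)=\dim_{\mathbb Q}\Big\{u\in\mathbb Q^n:\sum u_j=0,\ \sum u_j\Lambda_j=0\Big\}.$$
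Meersseman [Me, Thm. 4] proved that $a(N)\ge a(\Lambda)$, with equality if no index is indispensable. Thiella [Th] recently proved equality, and rationality of the algebraic reduction, when $h^{1,0}(N)=0$. He also gave an example with $a(N)>a(\Lambda)$. The general case remained open.

Subvarieties have been studied mainly through transverse Kähler forms [LN, Me, PUV, Us]. Panov, Ustinovskiy and Verbitsky [PUV] proved that a generic moment-angle manifold has only coordinate divisors. Assuming that the projected fan is *weakly normal*, a weak form of polytopality, they proved two further statements:

- subvarieties of Fujiki class $\mathcal C$ lie in leaves of the canonical foliation;
- for generic data, all subvarieties of positive dimension are coordinate submanifolds.

Ustinovskiy [Us] extended this method to maximal torus actions. The two extreme cases of our class are classical: toric varieties by Chow's theorem, and compact tori by Ueno's theory [Ue, §10]. To our knowledge there was no classification for general $N$.

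### 1.3. New results

For $x\in\Gamma_{\mathbb R}$, let $\rho(x)$ be the unique point of $|\Sigma|$ with $x-\rho(x)\in F$. Define
$$J:\Gamma_{\mathbb R}\to F,\qquad J(x)=i\,(x-\rho(x)).$$
This piecewise linear map plays the role of the complex structure of a compact torus.

Call a rational subspace $E\subset\Gamma_{\mathbb R}$ **admissible** if $J(E)\subset E$. It defines a subtorus $T_E\subset T$ and a closed connected subgroup $G_E\subset G$ with Lie algebra $W_E=E+iE$ (see §2). Let $q_E:G\to G/G_E$ be the quotient map.

Let $B=V_B/\Gamma_B$ be a semi-abelian variety, and let $L_B\subset\Gamma_{B,\mathbb R}$ be spanned by the cocharacters of its toric part. The decomposition $V_B=\Gamma_{B,\mathbb R}\oplus iL_B$ gives a map $B\to L_B$. For an algebraic subvariety $Y\subset B$, let $\operatorname{Trop}Y\subset L_B$ be the asymptotic cone of the image of $Y$. It is a finite union of rational polyhedral cones. If $B$ is an algebraic torus, it is the usual tropical variety [Be].

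A **family of cosets** $(E,B,\phi,Y)$ consists of:

- an admissible subspace $E$ and a semi-abelian variety $B$;
- a map $\phi:B\to G/G_E$ that is a holomorphic homomorphism followed by a translation;
- an irreducible closed algebraic subvariety $Y\subset B$.

Up to translation, $\phi$ is determined by the integral linear map $\phi_*:\Gamma_{B,\mathbb R}\to\Gamma_{\mathbb R}/E$. Consider the condition
$$J(x)\in E\quad\text{whenever } x \bmod E\ \text{ lies in }\ \phi_*(\operatorname{Trop}Y).\tag{T}$$

**Theorem A (Chow theorem).**

1. *The subvarieties of $N$ meeting $G$ are exactly the closures of the sets $q_E^{-1}(\phi(Y))$, where $(E,B,\phi,Y)$ is a family of cosets satisfying* (T).
2. *For a given $Z$, the family can be chosen so that $\phi|_Y$ is injective and the resulting map $Z\dashrightarrow Y$ is the algebraic reduction. Thus $\mathcal M(Z)=\mathbb C(Y)$. The subspace $E=E_Z$ is then unique.*
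3. *Suppose that $Z$ has no nonconstant meromorphic map to an abelian variety, for instance that $h^{1,0}=0$ on a resolution. Then $Z=\pi(\widehat Z)$ for a $T_{E_Z}$-invariant closed algebraic subvariety $\widehat Z\subset X$, and $\mathcal M(Z)=\mathbb C(\widehat Z)^{T_{E_Z}}$.*

The preimage $\pi^{-1}(Z)$ itself need not be algebraic. Take an LVMB manifold with no indispensable index and $a(\Lambda)=0$. A general line of $\mathbb P^{n-1}$ lies in $X$ and maps onto a curve in $N$, but $H$ is Zariski dense in $T$.

Next we compute $E_Z$. Let $F_Z$ be the space of $w\in F$ such that translation by $\mathbb Cw$ preserves $Z$ and leaves invariant every meromorphic map from $Z$ to an abelian variety. For a subspace $R\subset\Gamma_{\mathbb R}$, let $R^{\mathbb Q}$ be the smallest rational subspace containing it.

**Theorem B.** *For every subvariety $Z$ meeting $G$, we have $E_Z=F_Z^{\mathbb Q}$ and $E_Z\cap F=F_Z$. Hence*
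$$a(Z)=\dim Z-\dim_{\mathbb R}F_Z^{\mathbb Q}+\dim_{\mathbb C}F_Z .$$
*In particular, $Z$ is Moishezon if and only if $F_Z=0$.*

The case $Z=N$ settles the question left open in [Me, Th].

**Theorem C.** *The group $Q=G/G_{E_N}$ is a semi-abelian variety, and $\mathcal M(N)=\mathbb C(Q)$.*

*Suppose that $N$ is an LVMB manifold. Let $\Pi\subset\mathbb C^m$ be the discrete group generated by the differences of the indispensable weights. Let $U\subset\mathbb C^m$ be the largest complex subspace such that $U/(U\cap\Pi)$ is an abelian variety, and put $g=\dim_{\mathbb C} U$. Then*
$$a(N)=\dim_{\mathbb Q}\Big\{u\in\mathbb Q^n:\ \sum u_j=0,\ \sum u_j\Lambda_j\in U\Big\}-g .$$
*The algebraic reduction is birational to $A\times\mathbb P^{a(N)-g}$, where $A$ is dual to $U/(U\cap\Pi)$. Moreover, $a(N)=a(\Lambda)$ if and only if $U=0$.*

Call $\Sigma$ *pointed* if the convex cone generated by $|\Sigma|$ contains no line. This holds for moment-angle manifolds and all their orbit closures. The next theorem removes weak normality from the results of [PUV] and gives a necessary and sufficient condition in place of genericity.

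**Theorem D.**

1. *If $\Sigma$ is pointed, every subvariety of class $\mathcal C$ meeting $G$ lies in a translate of a compact complex subtorus of $G$, hence in a leaf of the canonical foliation.*
2. *Let $\dim N\ge2$. There is no subvariety $Z$ meeting $G$ with $0<\dim Z<\dim N$ if and only if $\Sigma$ is pointed, $G$ is not an abelian variety, and $0$ and $\Gamma_{\mathbb R}$ are the only admissible subspaces.*
3. *Suppose that the Plücker coordinates of $\mathfrak h$ in a basis of $\Gamma$ are linearly independent over $\mathbb Q$. Then every subvariety of $N$ is an orbit closure or is Moishezon. If $N$ is a moment-angle manifold, every subvariety of positive dimension is a coordinate submanifold.*

**Theorem E.** *Let $N_1,N_2$ be as in §1.1, with $a(N_1)=0$. Up to translation, the meromorphic maps $N_1\dashrightarrow N_2$ whose image meets $G_2$ correspond bijectively to the homomorphisms $\varphi:\Gamma_1\to\Gamma_2$ with $\varphi J_1=J_2\varphi$. In particular, $(\Gamma,J)$ is a complete bimeromorphic invariant in algebraic dimension zero.*

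### 1.4. Tools and sources of ideas

We use resolution of singularities, Remmert's proper mapping theorem, GAGA, and the following three results. In the last two, $P$ is a projective manifold, $\Delta_P$ is an snc divisor, and $P_0=P\setminus\Delta_P$.

- **(R)** [Ue, §3] An irreducible compact complex space $Z$ has a resolution $f:M\to Z$ with a holomorphic surjection $r:M\to P$ onto a projective manifold. The fibres of $r$ are connected, and $r^*\mathbb C(P)=\mathcal M(Z)$.
- **(H)** [De, §3.2] Logarithmic forms on $(P,\Delta_P)$ are closed, and
$$H^1(P_0,\mathbb C)=H^0(\Omega^1_P(\log\Delta_P))\oplus\overline{H^0(\Omega_P^1)}.$$
- **(Q)** [Ii] The group $B=H^0(\Omega^1_P(\log\Delta_P))^*/H_1(P_0,\mathbb Z)$ is a semi-abelian variety. Integration gives an algebraic morphism $\alpha:P_0\to B$, through which every morphism from $P_0$ to a semi-abelian variety factors.

The differentiation argument in §3 is a version of the Gauss map idea used in [Ue] and [PUV], and is related to Dumitrescu's work on geometric structures [Du]. Condition (T) extends Tevelev's criterion for compactness of a closure in a toric variety [Te].

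## 2. Preliminaries

### 2.1. Admissible subspaces

Let $E$ be admissible. Since $J$ is multiplication by $i$ on $F$, the subspace $E\cap F$ is complex. If $e,e'\in E$ and $e+ie'\in\Gamma_{\mathbb R}$, then $e'\in E\cap F$, so $ie'\in E$. Therefore
$$W_E\cap\Gamma_{\mathbb R}=E,\qquad E\cap iE=E\cap F,\qquad \dim_{\mathbb C}W_E=\dim_{\mathbb R}E-\dim_{\mathbb C}(E\cap F).\tag{1}$$
The image of $\Gamma$ in $V/W_E$ is thus discrete. So $G_E=W_E/(\Gamma\cap E)$ is closed in $G$. It is the image of $T_E=E_{\mathbb C}/(\Gamma\cap E)$.

Put $\mathfrak h_E=\mathfrak h\cap E_{\mathbb C}$, and let $H_E\subset H\cap T_E$ be its image in $T$. For $y\in F$, the element of $\mathfrak h$ with imaginary part $y$ has real part $-J(y)$. Hence
$$\operatorname{Im}:\mathfrak h_E\to E\cap F\quad\text{is bijective.}\tag{2}$$

**Lemma 1.** *Let $S\subset T$ be a set such that $\operatorname{Im}S$ stays within bounded distance of $J^{-1}(E)$. Then the closure of $S$ in $X$ lies in $H_E\cdot K$ for some compact set $K\subset X$.*

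*Proof.* If $J(x)\in E$, then $x-\rho(x)=-iJ(x)\in E\cap F$. By (2), every point of $S$ can therefore be moved by $H_E$ to a point whose imaginary part lies in a fixed bounded neighbourhood of $|\Sigma|$.

These points form a relatively compact subset of $X$. Indeed, for $\sigma\in\Sigma$, the closure of $\operatorname{Im}^{-1}(\sigma)$ in the chart $X_\sigma$ is a product of closed discs and circles. Finally, $H_E\cdot K$ is closed for compact $K$, because the action is proper. ∎

### 2.2. Logarithmic maps

Let $\Delta$ be an snc divisor in a complex manifold $M$, and let $V'/\Gamma'$ be a connected commutative complex Lie group. Call a holomorphic map $f:M\setminus\Delta\to V'/\Gamma'$ *logarithmic* if the $V'$-valued form $df$ has logarithmic poles along $\Delta$.

A closed logarithmic 1-form has constant residues, and $2\pi i$ times a residue is a period. So, in a polydisc where $\Delta=\{z_1\cdots z_s=0\}$, the logarithmic maps are exactly those of the form
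$$f(z)=v(z)+\sum_{j=1}^s\frac{\log z_j}{2\pi i}\,\lambda_j,\qquad \lambda_j\in\Gamma',\tag{3}$$
with $v$ holomorphic and $V'$-valued. We call $\lambda_j$ the *residue* of $f$ along the corresponding component of $\Delta$. Let $C(f)$ be the union of the cones $\sum_j\mathbb R_{\ge0}\lambda_j$ over all such polydiscs.

Define a homomorphism $\operatorname{Log}:G\to\Gamma_{\mathbb R}/F$ by $\operatorname{Log}(x+iy)=p(y)$ for $x,y\in\Gamma_{\mathbb R}$. Its lift to $V$ has kernel $\Gamma_{\mathbb R}$.

**Lemma 2.** *Let $M$ be compact and connected, and let $f:M\to N$ be holomorphic with $f^{-1}(D)\subset\Delta$. Then $f:M\setminus\Delta\to G$ is logarithmic and $C(f)\subset|\Sigma|$. The set $\operatorname{Log}f(M\setminus\Delta)$ is at finite Hausdorff distance from $p(C(f))$.*

*Proof.* Locally $f$ lifts to a chart $X_\sigma=\mathbb C^c\times(\mathbb C^*)^{c'}$. The first $c$ coordinates of the lift are units times monomials in $z_1,\dots,z_s$, and the others are units. This gives (3) with all $\lambda_j\in\sigma$. Hence
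$$\operatorname{Log}f(z)=\operatorname{Log}v(z)+\sum_j\frac{-\log|z_j|}{2\pi}\,p(\lambda_j).$$
Now cover $M$ by finitely many closed unit polydiscs, on each of which $v$ is bounded. ∎

For a subvariety $Z$ meeting $G$, put $\operatorname{Trop}Z=C(f)$, where $f$ is any map as in Lemma 2 with image $Z$. Two closed cones at finite Hausdorff distance are equal, and $p$ is injective on $|\Sigma|$. So the definition does not depend on $f$. For the same reason:

(∗) If $\operatorname{Log}(Z\cap G)$ is invariant under a linear subspace, so is $p(\operatorname{Trop}Z)$. If it is a linear subspace, it equals $p(\operatorname{Trop}Z)$.

Our class of manifolds is closed under products. It also contains a compactification of each semi-abelian variety $B$. Indeed, $V_B=\Gamma_{B,\mathbb R}\oplus iL_B$ implies that $L_B$ is complementary in $\Gamma_{B,\mathbb R}$ to $\Gamma_{B,\mathbb R}\cap i\Gamma_{B,\mathbb R}$. So a complete nonsingular projective fan in $L_B$, together with $\ker(\Gamma_{B,\mathbb C}\to V_B)$, satisfies the conditions of §1.1. The resulting manifold is the usual projective toric bundle $\overline B\supset B$, and $\operatorname{Trop}\overline Y$ is the set $\operatorname{Trop}Y$ of §1.3.

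## 3. The fibres of the algebraic reduction are cosets

Fix a subvariety $Z$ meeting $G$. Put $d=\dim Z$ and $a=a(Z)$, and take $f:M\to Z$ and $r:M\to P$ as in (R). Let $W\subset V$ be the space of those $w$ for which translation by $\mathbb Cw$ preserves $Z$ and fixes every element of $\mathcal M(Z)$.

**Proposition 3.** *The subspace $E=E_Z:=W\cap\Gamma_{\mathbb R}$ is admissible, $W=W_E$, and $\dim W=d-a$. After modifying $M$ and $P$, there is an snc divisor $\Delta_P\subset P$ with the following properties:*

- *$P_0=P\setminus\Delta_P$ admits a closed embedding in an algebraic torus;*
- *$\Delta=f^{-1}(D)\cup r^{-1}(\Delta_P)$ is an snc divisor;*
- *there is an injective logarithmic map $\psi:P_0\to G/G_E$ such that*
$$f(r^{-1}(y))\cap G=q_E^{-1}(\psi(y))\qquad\text{for all }y\in P_0.\tag{4}$$

*Proof.* **Step 1: $df(\ker dr)=W$ at a general point.**

Let $x_j$ be linear coordinates on $V$. The forms $\omega_j=f^*dx_j$ are closed and meromorphic on $M$. Number them so that $\omega_1\wedge\dots\wedge\omega_d\not\equiv0$, and let $\partial_1,\dots,\partial_d$ be the dual meromorphic vector fields. These commute, and they form a basis over $\mathcal M=\mathcal M(Z)$ of the space of meromorphic vector fields on $M$.

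Let $\mathcal V$ be the $\mathcal M$-subspace of vector fields that annihilate $\mathcal M$. It has dimension $d-a$ and spans $\ker dr$ at a general point. If $\xi=\sum c_j\partial_j\in\mathcal V$, then
$$[\partial_l,\xi]=\sum_j(\partial_lc_j)\,\partial_j\in\mathcal V,$$
because $\partial_l\mathcal M\subset\mathcal M$.

Take the basis of $\mathcal V$ in reduced row echelon form, and let $\xi$ be a member of it. All pivot coefficients of $[\partial_l,\xi]$ vanish, so $[\partial_l,\xi]=0$. For every $j$ and $l$ we then have
$$0=d\omega_j(\partial_l,\xi)=\partial_l(\omega_j(\xi))-\xi(\omega_j(\partial_l))=\partial_l(\omega_j(\xi)),$$
since $\omega_j(\partial_l)\in\mathcal M$. Thus $df(\xi)$ is a constant vector of $V$. It is tangent to $Z$ and annihilates $\mathcal M$, so it lies in $W$. Conversely, every $w\in W$ lifts to an element of $\mathcal V$. This proves the claim, and shows that $\dim W=d-a$.

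**Step 2: the general fibre is a coset.**

Choose a dense Zariski open set $M_0\subset f^{-1}(G)$, over whose image $f$ is an isomorphism, on which $r$ is submersive and $df(\ker dr)=W$. Choose a dense Zariski open set $P_0\subset P$ over which $r$ is smooth and all fibres meet $M_0$.

Let $S$ be the image of $W$ in $G$. For $y\in P_0$, the set $Z_y=f(r^{-1}(y))$ is a subvariety of dimension $\dim W$. The vector fields in $W$ are tangent to it on a dense open subset, so $Z_y$ is $S$-invariant. The singular locus of $Z_y\cap G$ is invariant and has smaller dimension than an orbit, so it is empty. The orbits are therefore open in the connected manifold $Z_y\cap G$, which is thus a single coset.

Consequently $S$ is a closed subgroup of $G$, and its closure $\overline S$ in $N$ is a subvariety.

**Step 3: admissibility.**

The space $E=W\cap\Gamma_{\mathbb R}$ is the Lie algebra of the compact group $S\cap(\Gamma_{\mathbb R}/\Gamma)$, so it is rational. The residues of a resolution of $\overline S$ lie in $W$, so $\operatorname{Trop}\overline S\subset E\cap|\Sigma|$. By (∗),
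$$p(E)=\operatorname{Log}(iE)\subset\operatorname{Log}(W)=p(\operatorname{Trop}\overline S)\subset p(E\cap|\Sigma|)\subset p(E).$$
All these sets are therefore equal. From $\operatorname{Log}(iE)=\operatorname{Log}(W)$ we get $W=E+iE$. From $p(E\cap|\Sigma|)=p(E)$ we get $\rho(E)\subset E$. Hence $J(E)\subset iE\cap F\subset W\cap\Gamma_{\mathbb R}=E$. So $E$ is admissible and $S=G_E$.

**Step 4: the map $\psi$.**

Formula (4) now defines $\psi$. It is holomorphic because $\psi\circ r=q_E\circ f$ on $M_0\cap r^{-1}(P_0)$, which submerses onto $P_0$. It is injective because $f$ is an isomorphism over $f(M_0)$.

Shrink $P_0$ so that it is a closed subvariety of a torus. To do so, embed an affine open subset in an affine space, outside every coordinate hyperplane at its generic point, and delete those hyperplanes. Then modify $P$ outside $P_0$, and modify $M$, so that $\Delta_P$ and $\Delta$ are snc. This preserves (4).

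It remains to show that $\psi$ is logarithmic. Let $\Theta$ be a component of $\Delta_P$, and choose a component of $r^{-1}(\Theta)$ that maps onto $\Theta$. Near a general point of this component there are coordinates in which $\Delta=\{z_1=0\}$ and
$$r(z)=(y_1,\dots,y_a)=(z_1^e,z_2,\dots,z_a).$$
Restrict to the slice $z_{a+1}=\dots=z_d=0$. Lemma 2 gives
$$\psi(z_1^e,z_2,\dots,z_a)=v(z)+\frac{\log z_1}{2\pi i}\lambda$$
with $v$ holomorphic. The form $d\psi-\frac{\lambda}{2\pi ie}\frac{dy_1}{y_1}$ pulls back to $dv$. So $dv$ is invariant under multiplication of $z_1$ by $e$-th roots of unity. The same holds for $v$, since these rotations fix $\{z_1=0\}$. Thus $v$ is a holomorphic function of $y$.

Hence $d\psi$ is logarithmic outside an analytic set of codimension two. Since $\Omega^1_P(\log\Delta_P)$ is locally free, it is logarithmic everywhere. ∎

## 4. The tropical criterion and Theorem A

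For a family of cosets $(E,B,\phi,Y)$, put
$$I=\{(y,x)\in Y\times G:\ \phi(y)=q_E(x)\}.$$
This is a principal $G_E$-bundle over $Y$. It is an irreducible closed analytic subset of $B\times G$.

**Proposition 4.** *The closure $\overline I$ of $I$ in $\overline B\times N$ is analytic if and only if* (T) *holds.*

*Proof.* **Necessity.** Take a resolution $(f_B,f_N):M\to\overline I$ on which the preimage of the boundary is snc. Comparing residues in $\phi\circ f_B=q_E\circ f_N$ gives
$$\phi_*b=x\bmod E\qquad\text{for all }(b,x)\in\operatorname{Trop}\overline I\subset L_B\times|\Sigma|.\tag{5}$$
The first projection of $\operatorname{Trop}\overline I$ is $C(f_B)=\operatorname{Trop}Y$.

Let $b\in\operatorname{Trop}Y$, and let $x\in\Gamma_{\mathbb R}$ represent $\phi_*b$. Choose $(b,x_0)\in\operatorname{Trop}\overline I$. By (5), $x-x_0\in E$. Since $I$ is $G_E$-invariant, (∗) shows that $(b,\rho(x))\in\operatorname{Trop}\overline I$. Applying (5) again gives $x-\rho(x)\in E\cap F$. Hence $J(x)\in E$.

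**Sufficiency.** Take a resolution $\epsilon:M\to\overline Y$ with $\Delta=\epsilon^{-1}(\overline Y\setminus Y)$ snc. Then $\psi=\phi\circ\epsilon$ is logarithmic, and $C(\psi)=\phi_*\operatorname{Trop}Y$. Let $I_M\subset(M\setminus\Delta)\times G$ be the pullback of $I$. By Remmert's theorem, it suffices to show that the closure of $I_M$ in $M\times N$ is analytic.

This is local on $M$, so we work over a unit polydisc $\mathbb D$. There $\psi$ lifts to a map into $G$ of the form (3), with $\lambda_j\in\Gamma$. The automorphism $(z,x)\mapsto(z,x-v(z))$ of $\mathbb D\times N$ reduces us to the case $v=0$. Then $I_M$ is the image of
$$I'=\Big\{(z,t)\in(\mathbb D\setminus\Delta)\times T:\ t\in\sum_j\frac{\log z_j}{2\pi i}\lambda_j+T_E\Big\}.$$
The maps $z_j\mapsto\frac{\log z_j}{2\pi i}\lambda_j$ are algebraic cocharacters of $T$. So the closure $X'$ of $I'$ in $\mathbb D\times X$ is the restriction of an algebraic set. In particular it is analytic, and it is $H_E$-invariant.

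For $(z,t)\in I'$ we have
$$\operatorname{Im}t\in\sum_j\frac{-\log|z_j|}{2\pi}\lambda_j+E.$$
By (T), $J(\operatorname{Im}t)\in E$. Lemma 1 gives $X'\subset\mathbb D\times H_E\cdot K$ with $K$ compact. Thus $X'/H_E$ is a closed analytic subset of the manifold $\mathbb D\times(X/H_E)$, and it is proper over $\mathbb D$. Its map to $\mathbb D\times N$ is therefore proper. The image is closed and analytic, and contains $I_M$ as a dense subset. ∎

**Proof of Theorem A.** If (T) holds, the projection of $\overline I$ to $N$ is a subvariety, and it is the closure of $q_E^{-1}(\phi(Y))$.

Conversely, let $Z$ be given and apply Proposition 3. Let $\alpha:P_0\to B$ be the map in (Q). A closed embedding of $P_0$ in a torus factors through $\alpha$, so $\alpha$ is a closed embedding. Put $Y=\alpha(P_0)$.

Since $\psi$ is logarithmic, it gives a linear map
$$\psi^*:(V/W_E)^*\to H^0(\Omega_P^1(\log\Delta_P)).$$
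The transpose sends $H_1(P_0,\mathbb Z)$ into the lattice of $G/G_E$. It therefore defines a homomorphism $B\to G/G_E$, and a suitable translate $\phi$ satisfies $\psi=\phi\circ\alpha$.

By (4), $I$ is the image of $M\setminus\Delta$ under the meromorphic map $(\alpha\circ r,f):M\dashrightarrow\overline B\times N$. So $\overline I$ is analytic, and (T) holds by Proposition 4. The projection of $\overline I$ to $N$ is $Z$. The map $\phi|_Y$ is injective, and $Z\dashrightarrow Y$ is the algebraic reduction $\alpha\circ r\circ f^{-1}$. Its general fibres determine $G_E$, hence $E$. This proves parts 1 and 2.

In part 3, the Albanese variety of $P$ is trivial, so $B$ is an algebraic torus. The lattice map $\phi_*$ then lifts $\phi$ to an algebraic map $\widehat\phi:B\to T/T_E$. Let $S\subset T$ be the preimage of $\widehat\phi(Y)$, and let $\widehat Z$ be its closure in $X$. This is an algebraic subvariety, because $S$ is irreducible and constructible. Since $\widehat\phi|_Y$ is injective, $\mathbb C(\widehat Z)^{T_E}=\mathbb C(Y)$.

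By Lemma 2 and (T), $\operatorname{Im}S$ stays within bounded distance of $J^{-1}(E)$. So $\pi(\widehat Z)$ is compact by Lemma 1. It contains $\pi(S)=q_E^{-1}(\phi(Y))$ as a dense subset, and hence equals $Z$. ∎

## 5. Proof of Theorem B

Keep the notation of Proposition 3.

**Step 1: $E\cap F=F_Z$.** Abelian varieties are projective, so $E\cap F=W\cap F\subset F_Z$. Conversely, let $w\in F_Z$, and let $\ell\in V^*$ vanish on $W$. We must show that $\ell(w)=0$.

Regard $\ell$ as an invariant form on $G$ and on $G/G_E$. By (H), there are a logarithmic form $\eta$ and a holomorphic form $\beta$ on $P$ such that $\overline{\psi^*\ell}-\overline\beta-\eta$ is exact on $P_0$. Hence
$$\Xi=\overline{f^*\ell-r^*\beta}-r^*\eta$$
is exact on $M\setminus\Delta$.

The first term is smooth and closed on $M^\circ=f^{-1}(G)$. So $r^*\eta$ has zero residue along every component of $\Delta$ that meets $M^\circ$, and it is holomorphic on $M^\circ$. The map $H_1(M\setminus\Delta)\to H_1(M^\circ)$ is surjective. Therefore $\Xi=d\theta$ for a smooth complex-valued function $\theta$ on $M^\circ$.

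Choose $x\in M^\circ$ such that $f$ is an isomorphism over a neighbourhood of $f(x)$. The entire curve $t\mapsto f(x)+tw$ lies in $Z$. Since $\mathbb Cw\subset\Gamma_{\mathbb R}$, it stays in a compact subset of $G$. As $f$ is a proper modification, the curve lifts to a holomorphic map $c:\mathbb C\to M^\circ$ with relatively compact image.

The form $\beta$ comes from the Albanese variety of $P$, and $w\in F_Z$. Hence $c^*r^*\beta=0$, and
$$d(\theta\circ c)=\overline{\ell(w)}\,d\bar t-c^*r^*\eta .$$
So $\theta\circ c$ is a bounded harmonic function on $\mathbb C$. It is constant, and thus $\ell(w)=0$.

**Step 2: $E=(E\cap F)^{\mathbb Q}$.** Since $E$ is rational, it suffices to show that every $u\in\Gamma^*$ vanishing on $E\cap F$ vanishes on $E$. By (1), $u|_E$ extends to a complex linear form on $W$. So $\chi=\exp(2\pi iu)$ is a holomorphic character of $G_E$.

For each component of $\Delta_P$, fix a lift to $\Gamma$ of the residue of $\psi$. Cover $P$ by polydiscs $U_\mu$, and lift $\psi$ to maps $s_\mu:U_\mu\setminus\Delta_P\to G$ of the form (3) with these residues. The differences $s_\nu-s_\mu$ have zero residues, so they extend to holomorphic maps $U_\mu\cap U_\nu\to G_E$.

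The cocycle $\chi(s_\nu-s_\mu)$ defines a line bundle on the projective manifold $P$. This bundle has a nonzero meromorphic section. That is, there are nonzero meromorphic functions $g_\mu$ on $U_\mu$ with $g_\mu/g_\nu=\chi(s_\nu-s_\mu)$.

The map $f-s_\mu\circ r$ is logarithmic with values in $G_E$. By (3), $\chi(f-s_\mu\circ r)$ is locally a unit times a Laurent monomial, so it is meromorphic on $r^{-1}(U_\mu)$. The functions
$$\frac{\chi(f-s_\mu\circ r)}{g_\mu\circ r}$$
agree on overlaps and define a nonzero element $h\in\mathcal M(Z)$. Translation by $\gamma\in G_E$ multiplies $h$ by $\chi(\gamma)$. But $G_E$ fixes every meromorphic function on $Z$. Hence $\chi=1$ and $u|_E=0$.

The formula for $a(Z)$ now follows from $\dim W=d-a$ and (1). ∎

## 6. Proof of Theorem C

**Maps to tori.** Note that $V=\Gamma_{\mathbb R}+i|\Sigma|$. So if an admissible subspace $E$ contains $|\Sigma|$, then $G/G_E$ is a compact torus. The map $q_E$ then has zero residues along $D$ and extends holomorphically to $N$.

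Conversely, a meromorphic map from $N$ to a compact torus pulls invariant 1-forms back to holomorphic 1-forms on $N$. These are the elements of $V^*$ with zero residues, that is, those vanishing on $|\Sigma|$. So on $G$ the map is a translate of a homomorphism, whose differential has kernel $W'\supset|\Sigma|$. The subspace $E=W'\cap\Gamma_{\mathbb R}$ is rational, contains $|\Sigma|$, and meets $F$ in a complex subspace. It is therefore admissible, and $W'=W_E$. Thus the map factors through an immersion of $G/G_E$.

Applying this to products of maps, we find a smallest admissible subspace $E_A\supset|\Sigma|$ for which $A=G/G_{E_A}$ is an abelian variety. Every meromorphic map from $N$ to an abelian variety factors through $A$. Theorem B gives
$$E_N=(E_A\cap F)^{\mathbb Q}\subset E_A,\qquad E_N\cap F=E_A\cap F.\tag{6}$$

**The algebraic reduction.** Put $s=\dim E_A-\dim E_N$. By (1) and (6), the kernel $G_{E_A}/G_{E_N}$ of $Q\to A$ has complex dimension $s$. Its lattice has rank $s$ and spans its Lie algebra over $\mathbb C$, so it is $(\mathbb C^*)^s$. By GAGA, $Q$ is a semi-abelian variety. It is birational to $A\times\mathbb P^s$.

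The residues of $G\to Q$ along $D$ are cocharacters of this torus, because $|\Sigma|\subset E_A$. By (3), the map extends meromorphically to $N\dashrightarrow\overline Q$. The induced rational map $P\dashrightarrow Q$ is $\psi$, which is injective and dominant, hence birational. So $\mathcal M(N)=\mathbb C(Q)$.

**The LVMB formula.** Here $\Gamma_{\mathbb R}^*=\{u\in\mathbb R^n:\sum u_j=0\}$. Write $\Lambda(u)=\sum u_j\Lambda_j$. The map $t\mapsto(\operatorname{Im}\langle\Lambda_j,t\rangle)_j$ is an antilinear isomorphism $\mathbb C^m\to F$. It takes $u|_F$ to the form $\operatorname{Im}\langle\Lambda(u),t\rangle$. So, for any subspace $E$, the intersection $E\cap F$ is complex if and only if $U_E=\Lambda(E^\perp)$ is complex, and
$$(E\cap F)^\perp=\Lambda^{-1}(U_E).\tag{7}$$

The space $|\Sigma|^\perp$ consists of the $u$ supported on the indispensable indices. The map $\Lambda$ is injective on it, because $|\Sigma|+F=\Gamma_{\mathbb R}$, and sends its integer points onto $\Pi$. Therefore $E\mapsto U_E$ is an inclusion-reversing bijection from the admissible subspaces containing $|\Sigma|$ to the complex subspaces of $\mathbb C^m$ spanned over $\mathbb R$ by elements of $\Pi$.

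For such an $E$ we have $H^1(G/G_E,\mathbb Z)=E^\perp\cap\Gamma^*$. The subspace $H^{1,0}\subset E^\perp\otimes\mathbb C$ consists of the forms vanishing on $\mathfrak h$. It is thus the kernel of the complex linear extension of $\Lambda$. Hence
$$\operatorname{Pic}^0(G/G_E)=U_E/(U_E\cap\Pi).$$
A torus is projective exactly when its dual is, so $U=U_{E_A}$ and $\dim A=g$.

Let $b$ be the dimension of the space of rational points of $\Lambda^{-1}(U)$. By (6) and (7), $\operatorname{codim}E_N=b$, while $\operatorname{codim}E_A=2g$. So $s=b-2g$ and $a(N)=g+s=b-g$.

Finally, $\Lambda^{-1}(U)=\ker\Lambda\oplus E_A^\perp$ gives $b\ge a(\Lambda)+2g$, that is, $a(N)\ge a(\Lambda)+g$. If $U=0$, then $b=a(\Lambda)$. This proves the last assertion. ∎

**Example.** The inequality $a(N)\ge a(\Lambda)+g$ can be strict. Varying the example in [Th], take
$$\Lambda=\big((0,0),(1,0),(i,0),(0,1),(\sqrt2,1),(0,i),(0,i\sqrt3)\big),$$
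$$X=\{z_1z_2z_3\ne0,\ (z_4,z_5)\ne0,\ (z_6,z_7)\neq0\}\subset\mathbb P^6.$$
Normalizing $x_1=0$, we have
$$|\Sigma|=\{x_2=x_3=\min(x_4,x_5)=\min(x_6,x_7)=0\},$$
and each coset of $F$ meets this set exactly once. Here $a(\Lambda)=0$, $U=\mathbb C\times0$ and $b=3$. So this fourfold has $a(N)=2$, although its invariant monomials and its maps to abelian varieties together give only transcendence degree one.

## 7. Proofs of Theorems D and E

**Proof of D(1).** Let $d=\dim Z>0$. Take a resolution $f:M\to Z$ with a Kähler form $\omega$ and with $f^{-1}(D)$ contained in an snc divisor $\bigcup\Delta_j$. Let $\lambda_j\in|\Sigma|$ be the residues of $f$. The residue theorem gives $\sum\lambda_j[\Delta_j]=0$ in $H^2(M,V)$. Hence
$$\sum_j\Big(\int_{\Delta_j}\omega^{d-1}\Big)\lambda_j=0 .$$
All the coefficients are positive and $\Sigma$ is pointed, so every $\lambda_j$ is zero.

Thus $f$ maps $M$ into $G$. Integrating holomorphic 1-forms, we see that up to translation it factors through a homomorphism $\operatorname{Alb}(M)\to G$. The image is a compact complex subtorus. Its Lie algebra is a rational subspace of $\Gamma_{\mathbb R}$ stable under $i$, so it lies in $F$ and is admissible. ∎

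If $Z$ is Moishezon, we can take $M$ projective, and the subtorus is then an abelian variety.

**Proof of D(2).** Each of the three conditions is necessary.

- An abelian variety of dimension at least two contains curves.
- An admissible subspace $E\ne0,\Gamma_{\mathbb R}$ gives the subvariety $\overline{G_E}$, by Theorem A with $B$ a point.
- If $\Sigma$ is not pointed, there are nonzero $\lambda_j\in\Gamma\cap|\Sigma|$ with $\sum\lambda_j=0$. For distinct $t_j\in\mathbb C$, the map $t\mapsto\sum\frac{\log(t-t_j)}{2\pi i}\lambda_j$ extends to $\mathbb P^1\to X$. Its image in $N$ meets both $G$ and $D$, so it is a curve.

Conversely, assume the three conditions, and let $Z\neq N$ meet $G$. Then $E_Z\ne\Gamma_{\mathbb R}$, so $E_Z=0$ and $Z$ is Moishezon. By the proof of D(1), $Z$ lies in a translate of an abelian variety $G_E$ with $E$ admissible. Since $G$ is not an abelian variety, $E=0$, and $Z$ is a point. ∎

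**Proof of D(3).** The hypothesis says that no nonzero element of $\bigwedge^m\Gamma_{\mathbb Q}^*$ vanishes on $\mathfrak h$. It passes to orbit closures, so we may assume that $Z$ meets $G$ and that $Z\ne N$.

Let $E$ be admissible of codimension $c\ge1$. Any $m$ independent rational linear forms remain independent on $\mathfrak h$, so $\dim\mathfrak h_E=\max(0,m-c)$. By (2),
$$2\max(0,m-c)=\dim_{\mathbb R}(E\cap F)\ge 2m-c .$$
This is impossible if $c<m$. Hence $E\cap F=0$ for every proper admissible subspace $E$. In particular $F_Z=E_Z\cap F=0$, and $Z$ is Moishezon by Theorem B.

Suppose now that $N$ is a moment-angle manifold and $\dim Z>0$. By the proof of D(1), $Z$ lies in a translate of an abelian variety $G_E$ with $0\ne E\subset F$. So $E=\Gamma_{\mathbb R}$, and $N$ is an abelian variety of dimension $m\ge2$. A polarization is a nonzero rational 2-form vanishing on $\mathfrak h$. Its product with $m-2$ suitable rational linear forms is a nonzero rational $m$-form vanishing on $\mathfrak h$, a contradiction. ∎

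**Proof of Theorem E.** The graph of such a map is a subvariety of $N_1\times N_2$ of algebraic dimension zero that meets $G_1\times G_2$. By Theorem A(2), it is the closure of a single coset of a subgroup $G_E$. The projection $G_E\to G_1$ is a generically bijective homomorphism, hence an isomorphism. So $E$ is the graph of the real extension of a lattice map $\varphi:\Gamma_1\to\Gamma_2$. Admissibility of this graph means exactly that $\varphi J_1=J_2\varphi$.

Conversely, let $\varphi$ satisfy this identity, and let $E$ be its graph. Then $E$ is admissible, and $E\cap(F_1\oplus F_2)=J(E)$ is the graph of $\varphi|_{F_1}$. By (1), the surjection $W_E\to V_1$ is an isomorphism. It also identifies the lattices, so $G_E$ is the graph of a holomorphic homomorphism $G_1\to G_2$. By Theorem A(1) its closure is analytic, and is therefore the graph of a meromorphic map.

The correspondence respects composition, so bimeromorphic maps correspond to isomorphisms $(\Gamma_1,J_1)\cong(\Gamma_2,J_2)$. ∎
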